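\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title{Anomalous thermal shift in a qubit ensemble with a disordered spectral function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the vibrational spectral function varies across an ensemble of qubits, the averaged coherence oscillates at a temperature dependent frequency. Smith and Chin found a shift $\delta\omega\propto T$ for a cubic spectral function, at high temperature and within a Gaussian approximation. Here these three restrictions are removed. For independent components of disorder, of any strength, the shift is given by an explicit sum with a relative error bound that holds at all temperatures. For disorder correlated over a short frequency range $\xi$, the sum reduces to a single integral for every spectral exponent $s>0$. The linear law survives only for $s>3/2$. It acquires a logarithm at $s=3/2$, and below this threshold $\delta\omega\propto(\xi T)^{s/(3-s)}$, so that an Ohmic bath gives $\delta\omega\propto\sqrt T$. In every case the shift eventually saturates. The same disorder slows Ohmic dephasing, and can bring it to a plateau.
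\end{abstract}

\maketitle

\section{Introduction}

The loss of coherence in a quantum system coupled to vibrations is governed by the spectral function $J(\omega)$, and in particular by its low frequency exponent, $J\sim\omega^s$ \cite{leggett,breuer}. Most calculations assign one spectral function to every member of an ensemble. Molecular samples need not be so uniform. Single complexes of photosystem II, for example, show Huang-Rhys factors between $0.03$ and $0.8$ \cite{skandary}.

Smith and Chin \cite{smith} studied the effect of such variation on pure dephasing. They found an extra decay of the ensemble coherence and a frequency shift linear in temperature, which they compared with quantum beats in the Fenna-Matthews-Olson (FMO) complex \cite{pan}. They also identified the mechanism: weakly coupled members keep their coherence best, and these members have the smallest reorganization energies. Their calculation takes $s=3$ and high temperature, and treats the disorder as Gaussian. This allows $J$ to become negative, and they note that their argument needs $s>2$ and fails when the temperature is too large.

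Related averages have been studied in other settings. Kropf, Gneiting and Buchleitner \cite{kropf} derived master equations for ensembles of closed systems. Sample to sample variation of dephasing by two level fluctuators was analyzed in Refs.~\cite{schriefl,mehmandoost}. Recently Vallury \textit{et al.} \cite{vallury} showed that a distribution of overall coupling strengths biases the signal of a sensor ensemble towards its weakly coupled members. These works concern closed systems or classical noise, and do not address the thermal shift. To our knowledge Ref.~\cite{smith} remains the only calculation of it.

In this paper we calculate the shift without expanding in the disorder, for Ohmic and sub-Ohmic as well as super-Ohmic baths. Section II gives an exact identity and a two sided bound. Section III applies these to a random overall coupling. Section IV treats disorder in the shape of $J$ and contains the main results, Eqs.~(\ref{master}) and (\ref{anom}). The longer estimates are in the appendix.

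\section{The two level system with a random bath}

We set $\hbar=k_B=1$ and use the independent boson model
\begin{equation}
H=E|1\rangle\langle1|+\sum_k\omega_kc_k^\dagger c_k
+|1\rangle\langle1|\sum_k(f_kc_k^\dagger+f_k^*c_k),
\end{equation}
with $J(\omega)=\sum_k|f_k|^2\delta(\omega-\omega_k)$. The bath starts in its thermal state, uncorrelated with the qubit. The normalized coherence of one member of the ensemble is then $e^{-iEt-A_T+iB}$ \cite{breuer,mahan}, where
\begin{align}
A_T[J]&=\int_0^\infty d\omega\,J(\omega)\coth\frac{\omega}{2T}\,
\frac{1-\cos\omega t}{\omega^2},\\
B[J]&=\int_0^\infty d\omega\,J(\omega)\,
\frac{\omega t-\sin\omega t}{\omega^2}.
\end{align}
We assume that the reorganization energy $\Delta=\int d\omega\,J/\omega$ has a finite mean $\bar\Delta$. The bounds $A_T\le(t+Tt^2)\Delta$, $0\le\partial_TA_T\le t^2\Delta$ and $0\le B\le2t\Delta$ then justify exchanging averages with the derivatives and products below.

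The ensemble coherence is $\rho_T(t)=e^{-iEt}\av{e^{-A_T+iB}}$. As in Ref.~\cite{smith}, we measure frequency as phase divided by time. The thermal shift is
\begin{equation}
D(t,T)=-\frac1t\,[\arg\rho_T(t)-\arg\rho_0(t)],
\end{equation}
where the argument is followed continuously in $T$. Since $B$ does not depend on temperature, $D=0$ for an ordered ensemble. Static disorder in $E$ that is independent of $J$ also cancels from $D$.

Let $\av{\cdot}_T$ be the average with normalized weight proportional to $e^{-A_T}$, and write $A'=\partial_TA_T$. Wherever $\rho_T\ne0$ we have $\partial_T\ln\rho_T=-\av{A'e^{iB}}_T/\av{e^{iB}}_T$. We multiply above and below by $\av{e^{-iB}}_T$ and write the products as averages over two independent copies, the second marked by a tilde. Taking the imaginary part and symmetrizing gives
\begin{equation}
t\,\partial_TD=
\frac{\av{(A'-\tilde A')\sin(B-\tilde B)}_T}
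{2\av{\cos(B-\tilde B)}_T}.
\label{replica}
\end{equation}
This holds for any distribution of spectral functions. In general it can have either sign, because $A'$ and $B$ weight the frequencies differently.

From now on we take
\begin{equation}
J(\omega)=\sum_nX_nJ_n(\omega).
\label{model}
\end{equation}
The $J_n\ge0$ are fixed functions, which may overlap. The $X_n$ are independent copies of a variable $X\ge0$ with mean $1$ and variance $v>0$, whose support has lower edge $x_-$. Both models of Ref.~\cite{smith} have this form. For $y\ge0$ define
\begin{equation}
K(y)=\ln\av{e^{-yX}},\quad g=1+K',\quad V=K''.
\end{equation}
Thus $1-g(y)$ and $V(y)$ are the mean and variance of $X$ in the average $\av{\cdot}_y$ weighted by $e^{-yX}$. The function $g$ increases from $g(0)=0$, with initial slope $v$, to $g(\infty)=1-x_-$.

With $Y=X-\tilde X$, our only further assumption is that
\begin{equation}
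\ell^2=\sup_{y\ge0}\,\av{Y^4}_y/\av{Y^2}_y
\end{equation}
is finite. If $X$ is bounded, $\ell$ is at most its range. For a gamma distribution the weighting just rescales $X$, and $\ell^2=6v(1+v)$. For a Gaussian of width $\sigma$ cut off at zero, $\ell^2\le10\sigma^2$. This follows by applying the Brascamp-Lieb inequality $\operatorname{Var}f\le\sigma^2\av{|\nabla f|^2}_y$ \cite{bl} to $f=Y$ and $f=Y^2$.

Write $a_n(T)=A_T[J_n]$, $b_n=B[J_n]$ and $\eta=\ell\sup_nb_n$, and suppose that $\eta<\sqrt2$. By independence, $e^{iEt}\rho_T$ is a product of factors $F_n(y)=\av{e^{-yX+ib_nX}}$, evaluated at $y=a_n(T)$. The steps leading to Eq.~(\ref{replica}) give
\begin{equation}
-\partial_y\arg F_n=\frac{\av{Y\sin b_nY}_y}{2\av{\cos b_nY}_y}.
\label{factor}
\end{equation}
Now $\av{Y^2}_y=2V$, and $\av{Y^2}_y^2\le\av{Y^4}_y$ implies $V\le\ell^2/2$. The inequalities $x^2-x^4/6\le x\sin x\le x^2$ and $x^2/2-x^4/24\le1-\cos x\le x^2/2$ therefore yield
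\begin{gather}
(1-\eta^2/6)\,b_nV\le\tfrac12\av{Y\sin b_nY}_y\le b_nV,\label{num}\\
(1-\eta^2/12)\,b_n^2V\le1-\av{\cos b_nY}_y\le b_n^2V,\label{den}
\end{gather}
where $b_n^2V\le\eta^2/2<1$. Since $|F_n|^2=e^{2K}\av{\cos b_nY}_y$, no factor vanishes. We integrate Eq.~(\ref{factor}) from $a_n(0)$ to $a_n(T)$ and sum over $n$. The sum converges uniformly in $T$, because $\sum_nb_n<\infty$. This proves our first result.

\emph{For $\eta<\sqrt2$ the shift increases with temperature, and at every temperature}
\begin{gather}
\Big(1-\frac{\eta^2}{6}\Big)D_*\le D\le\frac{D_*}{1-\eta^2/2},
\label{bound}\\
D_*=\frac1t\sum_nb_n\,[g(a_n(T))-g(a_n(0))].
\label{dstar}
\end{gather}
Combining Eq.~(\ref{den}) with $x\le-\ln(1-x)\le x/(1-x)$ also gives the amplitude,
\begin{equation}
\ln|\rho_T|=\sum_nK(a_n)-\frac{\zeta}{2}\sum_nb_n^2V(a_n),
\label{amp}
\end{equation}
for some $\zeta$ between $1-\eta^2/12$ and $(1-\eta^2/2)^{-1}$.

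The parameter $\eta$ measures the phase spread due to a single component. It does not involve $T$, and the damping exponents $a_n$ may be arbitrarily large. Some restriction on $\eta$ is unavoidable. If $X$ takes two values a distance $M$ apart, Eq.~(\ref{factor}) changes sign at $b_nM=\pi$.

\section{A random spectral coefficient}

We measure energies in units of the cutoff $\omega_c$, and take the mean spectral function to be $\bar J=\alpha\omega^se^{-\omega}$ with $s>0$. The simplest disorder has one component, $J=X\bar J$. Equations (\ref{factor})--(\ref{den}) give
\begin{equation}
\partial_TD=\frac bt\,(\partial_Ta)\,V(a)\,[1+O(\eta^2)]
\end{equation}
for every $s$ and $T$.

To compare with Ref.~\cite{smith}, let $s=3$, $T\gg1$ and $1\ll t\ll1/(\ell\bar\Delta)$. Then $a\simeq2\alpha T$ and $b/t\simeq\bar\Delta=2\alpha$, so that
\begin{equation}
\partial_TD\simeq\sigma_\Delta^2(T),\qquad
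\sigma_\Delta^2(T)\equiv\bar\Delta^2V(2\alpha T).
\end{equation}
Smith and Chin obtained this formula with a constant $\sigma_\Delta^2$. It holds beyond the Gaussian approximation if $\sigma_\Delta^2$ is read as the variance of $\Delta$ among the members that are still coherent. Linear growth cannot continue indefinitely, since $D_*\le(b/t)(1-x_-)$.

The approach to saturation is set by the edge of the distribution. Suppose the density of $X$ behaves as $(x-x_-)^{\nu-1}$ there. Laplace's method gives $V(y)\sim\nu/y^2$, so $\sigma_\Delta(T)\sim\sqrt\nu/T$. The cut off Gaussian has $\nu=1$. By Eq.~(\ref{amp}), the disorder induced decay is approximately $\exp[-\sigma_\Delta^2(T)t^2/2]$. At high temperature, heating therefore lowers the amplitude of the signal but lengthens this decay time.

One consequence concerns the FMO beat, which is a coherence between two excited states. If these couple to separate, independently disordered baths, the coherence is the product of one factor $\rho_T$ and the conjugate of another. Its shift is exactly $D_1-D_2$, which vanishes when the two baths have the same statistics. The single qubit estimate of Ref.~\cite{smith} thus applies to such a beat only to the extent that the two environments differ statistically.

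\section{A random spectral distribution}

We now let the shape of the spectral function fluctuate over a frequency scale $\xi\ll1$. In Eq.~(\ref{model}) we choose
\begin{equation}
J_n=h_n\bar J,\qquad h_n(\omega)=h(\omega/\xi-n),\qquad n\in\mathbb Z.
\end{equation}
Here $h\ge0$ has bounded support and $\sum_nh(u-n)=1$, which implies $\int h=1$. If $h$ is the indicator function of $[0,1)$, this is the model of independent cells in the appendix of Ref.~\cite{smith}, with $\beta^2=v\alpha^2$ in their notation. A smooth $h$ gives smooth realizations of $J$.

Let $r=\max(1,2-s)$. Since $x-\sin x\le Cx^r$, we have $\eta\le C\xi t^r$. Equation (\ref{dstar}) is therefore accurate when
\begin{equation}
t\ll t_1=\xi^{-1/r}.
\end{equation}
For $s=3$ this extends far beyond the decay time $1/\sigma_\Delta\sim\xi^{-1/2}$.

A component at frequency $\omega$ has $a_n\simeq y_T(\omega)(1-\cos\omega t)$, where
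\begin{equation}
y_T(\omega)=\frac{\xi\bar J(\omega)}{\omega^2}\coth\frac{\omega}{2T}.
\end{equation}
The Gaussian approximation replaces $g(a_n)$ by $va_n$, and so needs $y_T\ll1$. For $s<3$, however, $y_T\simeq(\omega_*/\omega)^{3-s}$ at low frequency, with
\begin{equation}
\omega_*=(2\alpha\xi T)^{1/(3-s)}.
\end{equation}
Modes below $\omega_*$ lie outside that approximation however small $\xi$ is. We keep $g$ intact and average it over the rapid phase $\omega t$, defining
\begin{gather}
G(y)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,g\big(y(1-\cos\theta)\big),\\
\DD(T)=\int_0^\infty d\omega\,\frac{\bar J(\omega)}{\omega}\,
[G(y_T(\omega))-G(y_0(\omega))].
\label{master}
\end{gather}
Let $t_0=1$ for $s>3/2$, and $t_0=\max(1,1/\omega_*)$ for $s\le3/2$. In the appendix we prove the following.

\emph{Fix $s>0$, $\alpha$, $h$, the distribution of $X$, and any $T_0>0$. Then $D(t,T)/\DD(T)\to1$ along every sequence of $(\xi,T,t)$ with $T\ge T_0$, $t/t_0\to\infty$ and $t/t_1\to0$.}

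For every $s$, the ratio $t_1/t_0$ diverges as $\xi\to0$. There is thus always a wide window in which the shift does not depend on time. The result places no upper limit on $T$ and does not involve $h$.

We now evaluate Eq.~(\ref{master}) as $\xi T\to0$ with $T\ge T_0$. The three limits below are justified in the appendix.

For $s>3/2$ the modes below $\omega_*$ contribute negligibly, and
\begin{equation}
\DD\sim2v\alpha^2\xi\int_0^\infty d\omega\,
\frac{\omega^{2s-3}e^{-2\omega}}{e^{\omega/T}-1}.
\label{linear}
\end{equation}
This grows as $T^{2s-2}$ for $T\ll1$, and linearly for $T\gg1$. Using $\sigma_\Delta^2\sim v\alpha^2\xi\,\Gamma(2s-1)/2^{2s-1}$ and restoring units, the linear law is
\begin{equation}
\DD\simeq\frac{4}{(s-1)(2s-3)}\,
\frac{\sigma_\Delta^2k_BT}{\omega_c^2}.
\end{equation}
At $s=3$ the coefficient is $2/3$, whereas Ref.~\cite{smith} gives $4/3$. The difference comes from their Gaussian average of $e^{2k_BTx+iy}$, whose phase should be $2k_BT\av{xy}$ and not $4k_BT\av{xy}$.

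The coefficient diverges at $s=3/2$. There we find
\begin{equation}
\DD\sim\tfrac43\,v\alpha^2\,\xi T\,\ln\frac1{\xi T}.
\label{log}
\end{equation}

For $s<3/2$ the modes near $\omega_*$ dominate, and
\begin{gather}
\DD\sim c_s\,\alpha\,(4\alpha\xi T)^p,\qquad p=\frac{s}{3-s},
\label{anom}\\
c_s=\frac{\Gamma(p+\frac12)}{s\sqrt\pi\,\Gamma(p+1)}
\int_0^\infty dy\,y^{-p}\,V(y).
\label{cs}
\end{gather}
The exponent is the same for every allowed distribution of $X$. The prefactor depends on the whole distribution. Because $p<1$, no finite order of an expansion in $\xi$ can produce this law.

In the opposite limit, $\xi\to0$ with $\xi T\to\infty$, we have $y_T\to\infty$ and $y_0\to0$ at each frequency. Dominated convergence then gives $\DD\to(1-x_-)\bar\Delta$ for all $s$.

The gamma distribution provides a closed example. It has $g(y)=vy/(1+vy)$, and hence $G(y)=1-(1+2vy)^{-1/2}$. For an Ohmic bath Eq.~(\ref{anom}) becomes
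\begin{equation}
\DD\sim2\alpha\sqrt{\alpha v\xi\,k_BT}.
\end{equation}
This is independent of the cutoff, and is linear in the standard deviation of the disorder rather than in its variance.

For $s<3/2$ we can also follow the amplitude and the phase through the crossover at $t\sim1/\omega_*$. Write $\sinc x=(\sin x)/x$ and $f_\tau(u)=u^{s-3}(1-\cos u\tau)$. The appendix proves the following.

\emph{If $0<s<3/2$, $T\ge T_0$, $\xi T\to0$ and $\omega_*t\to\tau\in(0,\infty)$, then}
\begin{align}
\frac{D}{\alpha\omega_*^s}&\to\int_0^\infty du\,u^{s-1}(1-\sinc u\tau)\,g(f_\tau(u)),
\label{phi}\\
-\frac{\xi}{\omega_*}\ln|\rho_T|&\to Q(\tau)=-\int_0^\infty du\,K(f_\tau(u)).
\label{q}
\end{align}
At small $\tau$, the substitution $u=x/\tau$ shows that the right side of Eq.~(\ref{phi}) is proportional to $v\tau^{3-2s}$. The frequency therefore first drifts as $D\propto\xi Tt^{3-2s}$, and later settles at the value in Eq.~(\ref{anom}).

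For $s=1$ the same substitution turns Eq.~(\ref{q}) into
\begin{equation}
-\frac{\ln|\rho_T|}{t}\sim2\alpha T\int_0^\infty dx\,
\frac{1-\cos x}{x^2}\,\frac{-K(z)}{z},
\end{equation}
with $z=\tau^2(1-\cos x)/x^2$. By convexity, $-K(z)/z$ decreases from $1$ to $x_-$. The mean dephasing rate thus falls from its ordered value $\pi\alpha T$ to $x_-\pi\alpha T$.

For the gamma distribution $x_-=0$ and $-K(z)=v^{-1}\ln(1+vz)$. Averaging over the phase $u\tau$, and using $\int_0^\infty du\,\ln(1+c/u^2)=\pi\sqrt c$, gives $Q(\infty)=2\sqrt{2/v}$. On the time scale $1/\omega_*$ the exponential decay therefore levels off, at
\begin{equation}
\ln|\rho_T|\simeq-4\sqrt{\frac{\alpha k_BT}{v\xi}}.
\end{equation}
Here disorder protects the ensemble coherence. The signal comes from rare members that couple weakly to all the slow modes, much as rare empty regions control survival among random traps \cite{gp}.

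\section{Conclusions}

We have calculated the thermal shift of a qubit ensemble with a disordered spectral function, with controlled errors and without a Gaussian or high temperature approximation. The linear law of Ref.~\cite{smith} is one regime of Eq.~(\ref{master}). For disorder that is local in frequency, it extends down to $s=3/2$ and is replaced below this by the power $T^{s/(3-s)}$. The shift always saturates. In an Ohmic bath, disorder slows the dominant exponential decay.

These results are limited to pure dephasing with linear coupling. Quadratic coupling produces a separate thermal shift \cite{osadko}. Apart from Eq.~(\ref{replica}), we also assume that the disorder is built from independent components. Finally, by Eq.~(\ref{q}) the anomalous law sets in only when the amplitude is exponentially small in $\omega_*/\xi$. An experiment would favour moderate values of this ratio. There Eq.~(\ref{dstar}) should be used directly, with the error bound (\ref{bound}).

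\appendix*
\section*{Appendix}

Throughout, $c$ and $C$ are positive constants that depend only on $s$, $\alpha$, $h$, $T_0$ and the distribution of $X$. We write $q(\theta)=1-\cos\theta$. The support of $h$ has diameter at most $d$, with $d\ge1$.

We first prove that $D/\DD\to1$. The hypotheses force $t\to\infty$, $\xi t\to0$ and $\eta\to0$, so by Eq.~(\ref{bound}) it is enough to treat $D_*$. For $T'=0$ or $T'=T$, define
\begin{align}
S_{T'}&=\int_0^\infty d\omega\,\frac{\bar J}{\omega}(1-\sinc\omega t)
\sum_nh_n\,g(a_n(T')),\nonumber\\
I_{T'}&=\int_0^\infty d\omega\,\frac{\bar J}{\omega}\,G(y_{T'}).\nonumber
\end{align}
Then $D_*=S_T-S_0$ and $\DD=I_T-I_0$ exactly. Also
\[
a_n(T')=\xi^{-1}\int_0^\infty d\omega\,h_n\,y_{T'}\,q(\omega t).
\]
Let $w=(\bar J/\omega)\min(1,y_T)$ and $N=\int_0^\infty w$. We will show that $N\le C\DD$ and that $S_{T'}-I_{T'}=o(N)$.

We use three elementary facts.

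(a) Both $g(y)$ and $G(y)$ lie between $c\min(1,y)$ and $C\min(1,y)$. Moreover $g(\lambda y)/g(y)\to1$ uniformly in $y>0$ as $\lambda\to1$. Both statements hold because $g$ is continuous and positive for $y>0$, with $g\sim vy$ at zero and a positive limit at infinity.

(b) The logarithmic derivatives of $\bar J/\omega$ and $y_{T'}$ are bounded in modulus by $C(1+1/\omega)$.

(c) For $\omega\le1$, the ratio $y_T/(\xi T\omega^{s-3})$ lies between $c$ and $C$. This follows from $1/x\le\coth x\le1+1/x$ and $T\ge T_0$.

\emph{Step 1: $N\le C\DD$.} By (a), $N\le CI_T=C(\DD+I_0)$, so we must control $I_0$.

For $s>1$, the bound $G(y)\le Cy$ gives $I_0\le C\xi$. The interval $1<\omega<2$ alone gives $\DD(T)\ge\DD(T_0)\ge c\xi$. Hence $I_0\le C\DD$.

For $s\le3/2$, fact (c) shows that $y_T\ge c$ on $\omega<1/t_0$, so
\begin{equation}
N\ge c\,t_0^{-s}\ge c\,\xi^{s/(3-s)}.
\label{nlow}
\end{equation}
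When $s\le1$, choose $\gamma$ with $s/(3-s)<\gamma<s/(2-s)$. Then $\gamma<1$, and $G(y)\le Cy^\gamma$ gives $I_0\le C\xi^\gamma=o(N)$.

\emph{Step 2: $\int_0^{R/t}w=o(N)$ for each fixed $R$.} For $s\le3/2$ the integral is at most $C(R/t)^s$. The claim follows from Eq.~(\ref{nlow}), since $t/t_0\to\infty$.

For $s>3/2$, put $\mu=\min(s,2s-3)>0$. Fact (c) gives $w(\lambda\omega)\le C\lambda^{\mu-1}w(\omega)$ for $\lambda,\omega\le1$. Hence $\int_0^\lambda w\le C\lambda^\mu N$, and we take $\lambda=R/t$.

\emph{Step 3: low frequencies.} Suppose that $h_n(\omega)>0$. If $\omega\ge2d\xi$, then (b) gives $a_n(T')\le Cy_T(\omega)$, so the integrand of $S_{T'}$ is at most $Cw(\omega)$.

If $\omega<2d\xi$, then $h_n$ vanishes above $3d\xi$. Using (c) and $q(x)\le x^2/2$, we find
\[
a_n(T')\le CTt^2\xi^s\le C(\xi t)^2y_T(\xi).
\]
These frequencies therefore contribute at most $C\xi^s\min(1,y_T(\xi))\le C\int_\xi^{2\xi}w$.

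The integrand of $I_{T'}$ is at most $Cw$ everywhere. Since $\xi t\to0$, Step 2 shows that the range $\omega<R/t$ contributes $o(N)$ to both $S_{T'}$ and $I_{T'}$.

\emph{Step 4: the remaining frequencies.} Take $R$ to be a large multiple of $2\pi$. Divide $\omega>R/t$ into periods $P_j=[\omega_j,\omega_j+2\pi/t)$, and let $\epsilon=1/R+1/t$.

By (b), the functions $\bar J/\omega$ and $y_{T'}$ are constant up to a factor $1+O(\epsilon)$ on $P_j$ enlarged by $d\xi$. Also $\sinc\omega t=O(\epsilon)$. For $\omega\in P_j$ and $h_n(\omega)>0$, it follows that
\[
a_n(T')=y_{T'}(\omega_j)\,[1+O(\epsilon)]\,[q(\omega t)+O(\xi t)].
\]

Fix $\delta>0$. Where $q(\omega t)\ge\delta$, fact (a) lets us replace $g(a_n)$ by $g(y_{T'}(\omega_j)q(\omega t))$. The relative error tends to zero with $\epsilon+\xi t/\delta$, uniformly in $j$ and $T$. The rest of $P_j$ is a fraction $O(\sqrt\delta)$ of the period, and there both expressions are at most $C\min(1,y_T(\omega_j))$. The average of the replacement over $P_j$ is exactly $G(y_{T'}(\omega_j))$.

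The contributions of $P_j$ to $S_{T'}$ and $I_{T'}$ therefore differ by at most
\[
C\,[\sqrt\delta+\psi(\epsilon+\xi t/\delta)]\int_{P_j}w,
\]
where $\psi$ is a fixed nondecreasing function with $\psi(0^+)=0$. We sum over $j$ and take the limit along the sequence. We then let $R\to\infty$, and finally $\delta\to0$. This gives $S_{T'}-I_{T'}=o(N)$ and completes the proof.

We turn next to the limits of $\DD$ as $\xi T\to0$. The derivative $G'$ is bounded and continuous, with $G'(0)=v$.

For $s>3/2$,
\[
\frac{\bar J}{\omega}\,(y_T-y_0)
=\frac{2\alpha^2\xi\,\omega^{2s-3}e^{-2\omega}}{e^{\omega/T}-1}
\le C\xi T\omega^{2s-4}e^{-2\omega}.
\]
The right side is integrable, and the integral of the left side is at least $c\xi T$. Since $y_T\to0$ pointwise, dominated convergence gives Eq.~(\ref{linear}).

For $s=3/2$, consider the range $R\omega_*<\omega<1/R$. There $G(y_T)=2v\alpha\xi T\omega^{-3/2}$, up to a relative error that vanishes as $R\to\infty$. For fixed $R$, the other frequencies and $I_0$ contribute $O(\xi T)$. Integrating, with $\ln(1/\omega_*)\sim\frac23\ln(1/\xi T)$, gives Eq.~(\ref{log}).

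For $s<3/2$, put $\omega=\omega_*u$. Then $y_T\to u^{s-3}$ and $y_0\to0$ locally uniformly in $u>0$, and $y_0\le y_T\le Cu^{s-3}$. The function $u^{s-1}\min(1,u^{s-3})$ is integrable, so
\[
\frac{\DD}{\alpha\omega_*^s}\to\int_0^\infty du\,u^{s-1}G(u^{s-3}).
\]
At each $\theta$ we substitute $y=u^{s-3}q(\theta)$ and integrate by parts. The limit becomes
\[
\frac1s\int_0^{2\pi}\frac{d\theta}{2\pi}\,q(\theta)^p
\int_0^\infty dy\,y^{-p}V(y).
\]
The angular average equals $2^p\Gamma(p+\frac12)/[\sqrt\pi\,\Gamma(p+1)]$. This gives Eqs.~(\ref{anom}) and (\ref{cs}).

Finally we prove Eqs.~(\ref{phi}) and (\ref{q}). Since $\xi\le C\omega_*^{3-s}$, we have $\xi/\omega_*\to0$ and $\eta\le C\omega_*^{3-s-r}\to0$. For components with $h_n(\omega_*u)>0$, it follows that $a_n(T)\to f_\tau(u)$ and $a_n(0)\to0$, locally uniformly in $u>0$. By Step 3 and $g\le1$, the rescaled integrands of $S_T$ and $S_0$ are at most $Cu^{s-1}\min(1,u^{s-3})$. Dominated convergence gives Eq.~(\ref{phi}).

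For the amplitude we multiply Eq.~(\ref{amp}) by $\xi/\omega_*$. On $\delta<u<1/\delta$ the first term is a Riemann sum for $\int du\,K(f_\tau)$. For the other components we use $|K(a)|\le a$. Their total is bounded by the integral of $Cu^{s-3}\min(1,\tau^2u^2)$ over $u<2\delta$ and $u>1/(2\delta)$, which vanishes as $\delta\to0$. The second term is at most
\[
C\frac{\xi}{\omega_*}\,\sup_nb_n\sum_nb_n
\le C\frac{\xi^2t^{1+r}}{\omega_*}=O(\omega_*^{4-2s-r}).
\]
The exponent equals $\min(3-2s,\,2-s)$, which is positive. This proves Eq.~(\ref{q}).

\end{document}
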